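# A function subharmonic in one variable and harmonic in the other need not be subharmonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiegerinck and Zeinstra asked in 1991 whether a function $u(x,y)$ that is subharmonic in $x$ and harmonic in $y$ must be subharmonic. We show that the answer is no, even if every section $u(\cdot,y)$ is $C^1$ and has a locally integrable Laplacian. We also show that the answer is yes if the sections are $C^{1,\alpha}$ with $\alpha>0$, or have Laplacians in $L^p_{\rm loc}$ with $p>1$. This improves the $C^2$ theorem of Kołodziej and Thorbiörnson to the sharp range of exponents on both scales.

## 1. Introduction

Let $D\subset\mathbb R^m$ and $G\subset\mathbb R^n$ be open, with $m,n\ge2$. Write $\mathcal S(D,G)$ for the class of functions $u:D\times G\to\mathbb R$ such that $u(\cdot,y)$ is subharmonic for every $y$ and $u(x,\cdot)$ is harmonic for every $x$.

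Separately harmonic functions are harmonic (Lelong [Le]), whereas separately subharmonic functions need not be subharmonic (Wiegerinck [Wi]). Wiegerinck and Zeinstra [WZ] asked about the intermediate case.

**Problem.** Is every $u\in\mathcal S(D,G)$ subharmonic on $D\times G$?

### Previous results

The answer is known to be yes under each of the following extra assumptions.

- $u$ is locally bounded above (Avanissian [Av]).
- $u$ has a locally integrable minorant (Arsove [Ar]).
- All sections $u(\cdot,y)$ are real analytic (Imomkulov [Im]) or, more generally, $C^2$ (Kołodziej and Thorbiörnson [KT]).
- The sections are continuous, and their pointwise generalized Laplacians satisfy certain finiteness and continuity conditions (Riihentaus [Ri]).

Cegrell and Sadullaev [CS] showed that, locally, $u$ is always subharmonic outside a product of two closed nowhere dense sets. In November 2026 Kalantar [Ka] proved that $u$ is subharmonic if the Riesz measures of the sections do not charge the exceptional set in the $x$-variable. This holds in particular if that set is polar.

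An unconditional affirmative answer was announced in the 2009 preprint [X]. The later papers [Ri, Ka] treat the problem as open, and Theorem A shows that the announced statement is false.

### New results

**Theorem A.** *For all $m,n\ge2$ there is $u\in\mathcal S(\mathbb R^m,\mathbb R^n)$ that is not bounded above in any neighbourhood of the origin. In particular, $u$ is not subharmonic. One can arrange that, for every $y$,*
$$u(\cdot,y)\in C^1(\mathbb R^m)\quad\text{and}\quad \Delta_xu(\cdot,y)\in L^1_{\rm loc}(\mathbb R^m).$$

Here and below, Laplacians are distributional.

**Theorem B.** *Let $G$ be connected and let $u\in\mathcal S(D,G)$. Let $Y$ be the set of $y\in G$ for which*

- *$u(\cdot,y)\in C^{1,\alpha}_{\rm loc}(D)$ for some $\alpha>0$, or*
- *$\Delta_xu(\cdot,y)\in L^p_{\rm loc}(D)$ for some $p>1$.*

*If $Y$ is dense in some nonempty open subset of $G$, then $u$ is subharmonic on $D\times G$.*

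The exponents may depend on $y$, and no uniform bounds are assumed. By Theorem A, the result fails for $\alpha=0$ and for $p=1$, even when both conditions hold for every $y$.

### Method

The construction for Theorem A resembles the device behind the uniform boundedness principle of Kosiński, Martel and Ransford [KMR]. They use the polynomial convexity of sublevel sets to obtain functions that are tiny on a sublevel set and large at a chosen point. Summing these gives a series that converges uniformly on each slice but is not locally bounded. In their setting this contradicts Hartogs' theorem.

We apply a separation of level sets (Lemma 1) recursively, each time to the preceding term of the series. As in [Wi], the series has the form $\sum a_j(x)h_j(y)$. The difficulty is that the harmonic factors $h_j$ must change sign. The recursion ensures that, for each $y$, at most one factor is negative and the next term compensates for it.

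Section 2 settles the Problem and can be read on its own. Section 3 improves the regularity of the example. Section 4 proves a quantitative Radó-type theorem, from which Theorem B is deduced in Section 5.

## 2. The counterexample

It suffices to treat $m=n=2$, since dummy variables can be added. It also suffices to make $u$ unbounded above on a bounded set, since we can then translate. Write $x=(s,t)\in\mathbb R^2$ and $y\in\mathbb C$, and put
$$Q_j=\{(s,t,y):|s|\le j,\ |y|\le j\}.$$

We use Arakelyan's theorem [Ga, Ch. IV]. It says that if $A\subset\mathbb C$ is closed, and $\widehat{\mathbb C}\setminus A$ is connected and locally connected at $\infty$, then every function continuous on $A$ and holomorphic in its interior is a uniform limit on $A$ of entire functions.

**Lemma 1 (separation of level sets).** *Let $E\subset\mathbb R$ be a finite union of pairwise disjoint closed intervals, where points and half-lines are allowed. Let $\psi:E\to\mathbb R$ be affine on each interval. For every harmonic $h$ on $\mathbb C$ and every $\varepsilon>0$, there is a harmonic $\tilde h$ on $\mathbb C$ with $|\tilde h-\psi\circ h|<\varepsilon$ on $h^{-1}(E)$.*

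*Proof.* The complement of $A=\{w:\operatorname{Re}w\in E\}$ consists of finitely many vertical strips or half-planes, so Arakelyan's theorem applies. On each component of $A$, the function $\psi(\operatorname{Re}w)$ is the real part of a complex affine function. Hence some entire $q$ satisfies $|\operatorname{Re}q(w)-\psi(\operatorname{Re}w)|<\varepsilon$ on $A$. Write $h=\operatorname{Re}f$ with $f$ entire, and take $\tilde h=\operatorname{Re}(q\circ f)$. ∎

For $\lambda\ge1$, let
$$\varphi_\lambda(t)=\lambda^{-1}\sin(\lambda t)\,\mathbf 1_{[0,\pi/\lambda]}(t).$$
This function is nonnegative and 1-Lipschitz, and
$$\varphi_\lambda''+\lambda^2\varphi_\lambda=\delta_0+\delta_{\pi/\lambda}.\tag{1}$$

### Construction

We choose numbers $\ell_j>0$ and harmonic functions $h_j$ on $\mathbb C$ recursively, always writing
$$\lambda_j=\pi/\ell_j,\qquad \varepsilon_j=2^{-j}/\cosh(j\lambda_j).$$
Start with $\ell_1=1$ and $h_1(y)=\operatorname{Re}y$. Given $\ell_j$ and $h_j$, first choose $0<\ell_{j+1}\le\ell_j/8$ so that
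$$2\ell_{j+1}\cosh(j\lambda_j)\max_{|y|\le j}|h_j(y)|\le2^{-j}.\tag{2}$$
Then choose $h_{j+1}$ so that, at every point of $\mathbb C$,
$$\begin{aligned}
h_j\le0&\ \Longrightarrow\ h_{j+1}\ge1+|h_j|,\\
h_j=\varepsilon_j/2&\ \Longrightarrow\ h_{j+1}\le0,\\
h_j\ge\varepsilon_j&\ \Longrightarrow\ \varepsilon_{j+1}\le h_{j+1}\le3\varepsilon_{j+1}.
\end{aligned}\tag{3}$$
For this, apply Lemma 1 with tolerance $\varepsilon_{j+1}$, taking $\psi(r)$ equal to $2-r$, $-1$ and $2\varepsilon_{j+1}$ on the three respective sets.

Let $T_0=\{0\}$ and $T_j=T_{j-1}\cup(T_{j-1}+\ell_j)$. Define
$$a_j(s,t)=\cosh(\lambda_js)\sum_{p\in T_{j-1}}\varphi_{\lambda_j}(t-p),
\qquad u(x,y)=\sum_{j\ge1}a_j(x)h_j(y).$$

Since $\sum_{i>j}\ell_i\le2\ell_{j+1}\le\ell_j/4$ for all $j$, the intervals $[p,p+\ell_j]$ with $p\in T_{j-1}$ are pairwise disjoint. Their endpoints form $T_j$. Therefore
$$0\le a_j(s,t)\le\cosh(\lambda_js)\min\{1,\operatorname{dist}(t,T_j)\}.\tag{4}$$
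By (1),
$$\Delta a_j=\cosh(\lambda_js)\,ds\otimes\sum_{p\in T_j}\delta_p .$$
Both $\lambda_j$ and $T_j$ increase with $j$, so
$$0\le\Delta a_j\le\Delta a_{j+1}.\tag{5}$$
If $a_i(s,t)\neq0$ for some $i>j$, then $\operatorname{dist}(t,T_j)\le2\ell_{j+1}$. Together with (2) and (4), this gives
$$a_i(x)\ne0,\quad i>j,\quad (x,y)\in Q_j\quad\Longrightarrow\quad|a_j(x)h_j(y)|\le2^{-j}.\tag{6}$$

### Harmonicity in $y$

Fix $x=(s,t)$. If only finitely many $a_i(x)$ are nonzero, then $u(x,\cdot)$ is a finite sum of harmonic functions. Otherwise (6) applies to every $j\ge|s|$, and the series converges locally uniformly in $y$. In both cases $u(x,\cdot)$ is harmonic.

### Subharmonicity in $x$

Fix $y$. By (3), once $h_i(y)\ge\varepsilon_i$, we have $\varepsilon_j\le h_j(y)\le3\varepsilon_j$ for all $j>i$. Consider the first index $J$ with $h_J(y)\notin(0,\varepsilon_J)$. There are three possibilities.

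- There is no such $J$. Then $0<h_j(y)<\varepsilon_j$ for all $j$.
- $h_J(y)\ge\varepsilon_J$. Then all $h_j(y)$ are positive.
- $h_J(y)\le0$. Then $h_{J+1}(y)\ge1+|h_J(y)|\ge\varepsilon_{J+1}$, and $h_j(y)>0$ for all $j\ne J$.

In each case $0<h_j(y)\le3\varepsilon_j$ for all but at most two indices. By (4), $\varepsilon_ja_j\le2^{-j}$ for $|s|\le j$. So the series converges locally uniformly in $x$.

Every term with a positive coefficient is continuous and subharmonic. In the third case we group the terms $J$ and $J+1$. By (5),
$$\Delta\big(h_J(y)a_J+h_{J+1}(y)a_{J+1}\big)\ge\big(h_J(y)+h_{J+1}(y)\big)\Delta a_J\ge0.$$
Thus $u(\cdot,y)$ is continuous and subharmonic.

### Unboundedness

We have $h_j([0,1])\supset[0,1]$ for all $j$. This is clear for $j=1$. It passes from $j$ to $j+1$ by the first two lines of (3) and the intermediate value theorem.

Choose $y_j\in[0,1]$ with $h_j(y_j)=1$, and put $x_j=(\sqrt{\ell_j},\ell_j/2)$. Since $\operatorname{dist}(\ell_j/2,T_j)=\ell_j/2>2\ell_{j+1}$, we have $a_i(x_j)=0$ for $i>j$. Since $a_j(x_j)\neq0$, (6) bounds the $i$-th term at $(x_j,y_j)$ by $2^{-i}$ for $i<j$. Hence
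$$u(x_j,y_j)\ge\frac{\ell_j}{\pi}\cosh\frac{\pi}{\sqrt{\ell_j}}-1\longrightarrow\infty.$$
The sequence $(x_j,y_j)$ is bounded. This proves the first assertion of Theorem A and answers the Problem in the negative. ∎

## 3. A counterexample with $C^1$ sections and integrable Laplacians

We now spread the point masses of Section 2 over nowhere dense sets of positive length. This requires an extra step at each stage, which moves the existing mass into the gaps of those sets.

For $\lambda\ge1$, let $g_\lambda(t)=\lambda^{-1}\sin(\lambda t)\mathbf 1_{t\ge0}$. For a finite signed measure $\nu$ on $\mathbb R$ with compact support, put
$$P_\lambda\nu(s,t)=\cosh(\lambda s)\,(\nu*g_\lambda)(t).$$
Then $\Delta P_\lambda\nu=\cosh(\lambda s)\,ds\otimes\nu$. The kernel $g_\lambda$ is 1-Lipschitz, and $g_\lambda+g_\lambda(\cdot-\pi/\lambda)=\varphi_\lambda$. If $\nu\in L^1$, then $P_\lambda\nu\in C^1(\mathbb R^2)$ and
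$$|P_\lambda\nu|+|\nabla P_\lambda\nu|\le3\cosh(\lambda s)\|\nu\|_1.\tag{7}$$

### Construction

All sequences are chosen afresh. At the end of stage $j$ we will have:

- a number $\lambda_j\ge1$ and a harmonic function $h_j$ on $\mathbb C$;
- an open set $O_j\subset(0,1)$ and a compact nowhere dense set $E_j\subset O_j$;
- a function $\rho_j\ge0$ that vanishes off $E_j$ and has integral $3^j$.

We write
$$\ell_j=\pi/\lambda_j,\qquad\varepsilon_j=6^{-j}/\cosh(j\lambda_j),\qquad \eta_j=6^{-j}/\cosh(j\lambda_{j-1}).$$
Start with $\lambda_0=1$, $h_0=\operatorname{Re}y$, $O_0=(0,1)$, and any $E_0,\rho_0$ as above. Stage $j\ge1$ has five steps.

**Step 1.** By Lemma 1, choose a harmonic $k_j$ on $\mathbb C$ such that
$$\begin{aligned}
h_{j-1}\le0&\ \Longrightarrow\ k_j\ge1+|h_{j-1}|,\\
h_{j-1}=\varepsilon_{j-1}/2&\ \Longrightarrow\ k_j\le-1,\\
h_{j-1}\ge\varepsilon_{j-1}&\ \Longrightarrow\ |k_j|\le\eta_j.
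\end{aligned}\tag{8}$$

**Step 2.** Choose a positive measure $\theta_j$ of mass $3^{j-1}$, consisting of finitely many atoms in $O_{j-1}\setminus E_{j-1}$, such that
$$|k_j(y)\,P_{\lambda_{j-1}}(\rho_{j-1}-\theta_j)(x)|\le2^{-j-1}\quad\text{on }Q_j.$$
Since $E_{j-1}$ is compact and nowhere dense, the mass of $\rho_{j-1}$ can be moved to such atoms by arbitrarily small displacements. The estimate then follows because $g_{\lambda_{j-1}}$ is Lipschitz.

**Step 3.** Fix an atom $p_j$ of $\theta_j$. Choose $\lambda_j\ge\lambda_{j-1}$ so large that the intervals $[p,p+\ell_j]$, for $p$ an atom of $\theta_j$, are pairwise disjoint subsets of $O_{j-1}\setminus E_{j-1}$, and
$$\theta_j(\{p_j\})\,\lambda_j^{-1}\cosh\lambda_j>j.$$
Put $t_j=p_j+\ell_j/2$ and $x_j=(1,t_j)$.

**Step 4.** By Lemma 1, choose a harmonic $h_j$ on $\mathbb C$ such that
$$\begin{aligned}
k_j\le-2\eta_j&\ \Longrightarrow\ h_j\le k_j,\\
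|k_j|\le\eta_j&\ \Longrightarrow\ \varepsilon_j\le h_j\le3\varepsilon_j,\\
k_j\ge2\eta_j&\ \Longrightarrow\ h_j\ge1+k_j.
\end{aligned}\tag{9}$$
Put $M_j=\cosh(j\lambda_j)\,(1+\max_{|y|\le j}|h_j(y)|)$.

**Step 5.** Let $\kappa$ be a probability density that vanishes off a compact nowhere dense set $K\subset[-d,d]$. Define
$$\tau_j=\theta_j*\kappa,\qquad\omega_j=\tau_j+\tau_j(\cdot-\ell_j),\qquad\rho_j=\rho_{j-1}+\omega_j,\qquad A_j=\tau_j*\varphi_{\lambda_j},$$
$$a_j=P_{\lambda_j}\omega_j=\cosh(\lambda_js)A_j(t),\qquad b_j=P_{\lambda_{j-1}}(\rho_{j-1}-\tau_j),\qquad c_j=P_{\lambda_{j-1}}(\rho_{j-1}+\tau_j).$$
Let $E_j$ be the union of $E_{j-1}$ and the sets $p+K$ and $p+\ell_j+K$, for $p$ an atom of $\theta_j$. Take $d$ so small that
$$|k_jb_j|\le2^{-j}\text{ on }Q_j,\qquad a_j(x_j)>j,$$
$$E_j\cup\operatorname{supp}A_j\subset O_{j-1},\qquad M_jA_j<2^{-j}\text{ on }E_j.$$
The first three conditions hold for small $d$ by Steps 2 and 3. For the last, note that the Lipschitz function $\theta_j*\varphi_{\lambda_j}$ vanishes on $E_{j-1}$ and at all the points $p$ and $p+\ell_j$. So $A_j=O(d)$ on $E_j$. Finally, set
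$$O_j=\{t\in O_{j-1}:M_jA_j(t)<2^{-j}\}.$$

This completes the recursion. Define
$$u=\sum_{j\ge1}U_j,\qquad U_j(x,y)=h_j(y)a_j(x)+k_j(y)b_j(x)+2\eta_jc_j(x).$$

### Harmonicity in $y$ and unboundedness

On $Q_j$ we have $|k_jb_j|+2\eta_j|c_j|\le3\cdot2^{-j}$. If $a_i(s,t)\ne0$ and $i>j$, then $t\in O_{i-1}\subset O_j$. So (6) holds again, and $u(x,\cdot)$ is harmonic as before.

By (8), (9) and induction, $h_j([0,1])\supset[0,1]$. Choose $y_j\in[0,1]$ with $h_j(y_j)=1$. Since $M_jA_j(t_j)\ge a_j(x_j)>j$, we have $t_j\notin O_j$. Hence $a_i(x_j)=0$ for $i>j$. Using (6) for the earlier terms, we get $u(x_j,y_j)\ge j-4$ along a bounded sequence.

### The sections in $x$

Fix $y$, and abbreviate $h_j(y),k_j(y)$ to $h_j,k_j$. Introduce the nonnegative densities
$$\sigma_j=\cosh(\lambda_js)\rho_j(t),\qquad\alpha_j=\cosh(\lambda_js)\omega_j(t),\qquad\beta_j=\cosh(\lambda_{j-1}s)\tau_j(t).$$
They satisfy $\beta_j\le\alpha_j$ and $\sigma_{j-1}+\alpha_j\le\sigma_j$. We have
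$$L_j:=\Delta_xU_j=h_j\alpha_j+(2\eta_j+k_j)\sigma_{j-1}+(2\eta_j-k_j)\beta_j.$$

Call $j\ge1$ *tame* if $|k_j|\le2\eta_j$ and $0\le h_j\le3\varepsilon_j$. For tame $j$ we have $L_j\ge0$. By (7) and the definitions of $\varepsilon_j$ and $\eta_j$, we also have
$$|U_j|+|\nabla_xU_j|+\int_{\mathbb R}|L_j(s,t')|\,dt'\le C2^{-j}\qquad(|s|\le j),\tag{10}$$
with an absolute constant $C$. By (8) and (9), if $h_i\ge\varepsilon_i$, then every $j>i$ is tame.

Set $k_0=0$, $\eta_0=1$ and $L_0=0$. Let $J\ge0$ be the first index at which the condition "$|k_J|<2\eta_J$ and $0<h_J<\varepsilon_J$" fails. All indices $1\le j<J$ are tame, and if there is no such $J$, every $j\ge1$ is tame. Otherwise one of the following cases occurs.

1. $|k_J|<2\eta_J$ and $h_J\ge\varepsilon_J$. Then $L_J\ge0$, and all later indices are tame.

2. $k_J\ge2\eta_J$. Then $h_J\ge1+k_J$, so $L_J\ge h_J\alpha_J-k_J\beta_J\ge0$. All later indices are tame.

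3. Either $k_J\le-2\eta_J$, or $|k_J|<2\eta_J$ and $h_J\le0$. In both situations,
$$h_J\le0,\qquad 2\eta_J+k_J\ge h_J,\qquad 2\eta_J-k_J\ge0.$$
Hence $L_J\ge h_J\sigma_J$. By (8) and (9), $k_{J+1}\ge1+|h_J|$ and $h_{J+1}\ge1+k_{J+1}$. So $L_{J+1}\ge k_{J+1}\sigma_J$, and therefore $L_J+L_{J+1}\ge0$. All indices after $J+1$ are tame.

Thus all but at most two indices are tame. By (10), $\sum U_j(\cdot,y)$ converges in $C^1_{\rm loc}$ and $\sum L_j$ converges in $L^1_{\rm loc}$. The case analysis gives $\sum L_j\ge0$. This completes the proof of Theorem A. ∎

## 4. A quantitative Radó-type theorem

Král [Kr] proved that a $C^1$ function that is harmonic off its zero set is harmonic. We need a stability statement of this kind with a power rate. Write $B_r$ for the ball of radius $r$ about $0$ in $\mathbb R^m$. Let $N$ be the standard fundamental solution, so that $\Delta N=\delta_0$ and $N<0$ on $B_1$.

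**Proposition 2.** *Let $X$ be $C^{1,\alpha}$ with $0<\alpha<1$, or $W^{2,p}$ with $1<p<\infty$. There are $C$ and $\theta\in(0,1)$, depending only on $m$ and $X$, with the following property. Suppose that $\|f\|_{X(B_2)}\le1$, that $\Delta f=0$ off a relatively closed set $F\subset B_2$, and that $|f|\le\varepsilon$ on $F$, where $\varepsilon>0$. Then some harmonic $H$ on $B_1$ satisfies*
$$\|f-H\|_{L^1(B_1)}\le C\varepsilon^\theta .$$

We may assume that $\varepsilon$ is small, since otherwise $H=0$ works. The Hölder case uses a translation argument from the theory of viscosity solutions; compare [BB, JL]. The Sobolev case perturbs a gradient by a small power of its length, in the spirit of [IS].

*Proof for $X=C^{1,\alpha}$.* Let $f_1$ be the mollification of $f$ at scale $\varepsilon$, considered on $B_{3/2}$. Then
$$|f_1-f|\le\varepsilon,\qquad|\nabla f_1|\le1,\qquad|\Delta f_1|\le C\varepsilon^{\alpha-1}\mathbf 1_{\{|f_1|\le3\varepsilon\}}.$$
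Put $t=\varepsilon^{\alpha/4}$ and $g=f_1+t(f_1^2+\varepsilon^2)^{1/2}$. Then $|g-f|\le Ct$ and $|\nabla g|\le2|\nabla f_1|\le2$. Also,
$$\Delta g\ge-2|\Delta f_1|+t\varepsilon^2(f_1^2+\varepsilon^2)^{-3/2}|\nabla f_1|^2.$$
Where $|f_1|>3\varepsilon$, the right side is nonnegative. Where $|f_1|\le3\varepsilon$ and $|\nabla g|>t$, it is at least $(ct^3-Ct^4)/\varepsilon>0$. Therefore
$$\Delta g(x)<0\ \Longrightarrow\ |\nabla g(x)|\le t.\tag{11}$$

Let $H$ be the harmonic function in $B_1$ with boundary values $f$. It is Lipschitz on $\overline B_1$ with constant $C(m,\alpha)$ [GT, §8.11]. Put
$$r=\sqrt t,\qquad w(\xi)=H(\xi)+2r(1-|\xi|^2),\qquad M(z)=\max_{|\xi|\le1}\big(g(\xi-z)-w(\xi)\big)\quad(|z|\le r).$$
For $1-r\le|\xi|\le1$ we have $g(\xi-z)-w(\xi)\le C_1r$, with $C_1=C_1(m,\alpha)$.

Suppose that $M(0)>(C_1+2)r$. Then $M(z)>C_1r$ for all $|z|\le r$, so every maximizer $\xi$ lies in $B_{1-r}$. At such a point $\Delta g(\xi-z)\le\Delta w(\xi)<0$, and (11) gives $|\nabla g(\xi-z)|\le t$. Since $g$ is smooth, it follows that
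$$M(z')\ge M(z)-t|z'-z|-K|z'-z|^2,$$
with $K$ independent of $z$ and $z'$. Subdividing segments shows that $M$ is $t$-Lipschitz.

Let $\xi_0$ be a maximizer for $z=0$. For $|z|=r$, testing $M(z)$ with $\xi=\xi_0+z$ gives
$$w(\xi_0)-w(\xi_0+z)\le M(z)-M(0)\le tr=r^3.$$
But the mean of the left side over $|z|=r$ equals $2r^3$, a contradiction.

Hence $M(0)\le(C_1+2)r$, and so $f\le H+Cr$ on $B_1$. The same argument applies to $-f$. Thus $|f-H|\le C\varepsilon^{\alpha/8}$. ∎

*Proof for $X=W^{2,p}$.* Put $\Phi=\nabla f$, $t=\varepsilon^{1/5}$ and
$$Z=\{x\in B_{3/2}:|f|\le\varepsilon,\ |\Phi|>t^2\}.$$
Let $S_a(r)=\max\{-a,\min\{r,a\}\}$, and let $\chi\in C_c^\infty(B_2)$ be nonnegative and equal to $1$ on $B_{3/2}$. Integration by parts gives
$$\sum_i\int\chi\,\partial_i(S_\varepsilon(f))\,S_1(\partial_if)=-\sum_i\int S_\varepsilon(f)\,\partial_i\big(\chi S_1(\partial_if)\big)\le C\varepsilon.$$
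The total integrand on the left is nonnegative, and it is at least $t^4/m$ almost everywhere on $Z$. Hence $|Z|\le Ct$.

Fix $q\in(1,p)$. For a small $\kappa\in(0,1)$, chosen below, define
$$w(r)=\big(\max\{1,\min\{r/t^2,1/r\}\}\big)^\kappa,\qquad w(0)=1.$$
This Lipschitz function equals $1$ on $[0,t^2]$ and is at least $(2t)^{-\kappa}$ on $[t,2t]$. It also satisfies
$$w\le t^{-\kappa},\qquad r|w'(r)|\le\kappa w(r),\qquad rw(r)\le1+r.$$
Take $\zeta\in C_c^\infty(B_{3/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put $W=w(|\Phi|)$ and $\Psi=\zeta W\Phi$. Then
$$\nabla\Psi=\zeta W\nabla\Phi+R,\qquad|R|\le\kappa\zeta W|\nabla\Phi|+C(1+|\Phi|).$$
The $L^q$-boundedness of the Riesz transforms gives
$$\|\nabla\Psi\|_q\le C(m,q)\big(\|\operatorname{div}\Psi\|_q+\|\operatorname{curl}\Psi\|_q\big).$$
Since $\nabla\Phi$ is symmetric with trace $\Delta f$, we obtain
$$\|\zeta W\nabla\Phi\|_q\le C_0\big(\|\zeta W\Delta f\|_q+\|R\|_q\big),\qquad C_0=C_0(m,q).$$

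Choose $\kappa=\min\{1/(2C_0),\,1/q-1/p\}$. Almost everywhere on $B_{3/2}\setminus Z$, either $W=1$ or $\Delta f=0$. By Hölder's inequality,
$$\|\zeta W\Delta f\|_q\le C+Ct^{-\kappa}|Z|^{1/q-1/p}\le C.$$
Absorbing the term $C_0\kappa\|\zeta W\nabla\Phi\|_q$ into the left side gives $\|\zeta W\nabla\Phi\|_q\le C$. Consequently
$$\int_{B_1\cap\{t\le|\Phi|\le2t\}}|\nabla\Phi|\le Ct^\kappa.\tag{12}$$

Let $\gamma:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $B_1$, put $A=\gamma(|\Phi|/t)\Phi$ and $b=\Delta f-\operatorname{div}A$. Then $|A|\le2t$ and
$$|b|\le\mathbf 1_Z|\Delta f|+C\mathbf 1_{\{t\le|\Phi|\le2t\}}|\nabla\Phi|.$$
By (12) and $|Z|\le Ct$, we have $\|b\|_{L^1(B_1)}\le Ct^\kappa$. The function
$$g=\sum_i\partial_iN*(\mathbf 1_{B_1}A_i)+N*(\mathbf 1_{B_1}b)$$
therefore satisfies $\Delta g=\Delta f$ in $B_1$ and $\|g\|_{L^1(B_1)}\le C\varepsilon^{\kappa/5}$. By Weyl's lemma, $f-g$ agrees almost everywhere with a harmonic function $H$. ∎

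## 5. Proof of Theorem B

### Preliminaries

For $u\in\mathcal S(D,G)$, let $\mu_y=\Delta_xu(\cdot,y)$ be the Riesz measure of the section. The function $u$ is jointly measurable, since it is Borel in $x$ and continuous in $y$. The next two lemmas are standard consequences of the arguments of Harnack and Hartogs.

**Lemma 3.** *Let $V$ be a domain, let $y_0\in V$, and let $u\in\mathcal S(D,V)$ be locally bounded above. For compact sets $K\subset D$ and $L\subset V$,*
$$\sup_{y\in L}\|u(\cdot,y)\|_{L^1(K)}<\infty,\qquad\mu_y\le C_L\,\mu_{y_0}\quad(y\in L).$$
*If $\psi$ is Borel and $\mu_{y_0}$-integrable, then $y\mapsto\int\psi\,d\mu_y$ is harmonic on $V$.*

*Proof.* Choose a domain $V'\Subset V$ containing $L\cup\{y_0\}$, and an upper bound $M$ for $u$ on $K\times V'$. Harnack's inequality for $M-u(x,\cdot)$ gives
$$|u(x,y)|\le C(1+|u(x,y_0)|)\quad\text{on }K\times L.$$
This proves the first bound.

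Let $0\le\phi\in C_c^\infty(D)$. By dominated convergence and Fubini's theorem, $\int\phi\,d\mu_y=\int u(x,y)\Delta\phi(x)\,dx$ is harmonic in $y$. It is nonnegative, so Harnack's inequality gives the second bound.

Finally, approximate $\psi$ in $L^1(\mu_{y_0})$ by test functions. By the second bound, the integrals converge locally uniformly in $y$. ∎

**Lemma 4.** *There are $c,\delta\in(0,1)$, depending only on $m$, with the following property. Let $(H_i)$ be harmonic on $B_1$ and bounded in $L^1(B_1)$. Let $k_i\to\infty$ and $\beta>0$, and suppose that*
$$\limsup_i k_i^{-1}\log|H_i(x)|\le-\beta\quad\text{for almost every }x\in B_1.$$
*Then $\sup_{B_\delta}|H_i|\le e^{-c\beta k_i}$ for all large $i$.*

*Proof.* By the Poisson formula, the $H_i$ extend holomorphically, with a uniform bound, to a neighbourhood of a closed polydisc about $0$ of small radius $R=R(m)$. After division by a constant, the functions $\psi_i=k_i^{-1}\log|H_i|$ are nonpositive and plurisubharmonic there.

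Let $z$ be a point of the open polydisc with no real coordinate. Let $\omega_{z_l}$ be harmonic measure at $z_l$ for the upper or lower half-disc containing $z_l$. Then
$$\psi_i(z)\le\int_{[-R,R]^m}\psi_i\,d(\omega_{z_1}\otimes\dots\otimes\omega_{z_m}).$$
On $[-R,R]$ each $\omega_{z_l}$ is absolutely continuous. It has mass at least $1/2$ there when $|z_l|<\delta$, for a suitable $\delta<R/3$. By Fatou's lemma, $\limsup\psi_i\le-2^{-m}\beta$ almost everywhere on $U=\{z\in\mathbb C^m:|z|<\delta\}$.

The submean inequality on balls of radius $2\delta$ gives $\sup_U\psi_i\le4^{-m}|U|^{-1}\int_U\psi_i$. Applying Fatou's lemma again, we get $\limsup_i\sup_U\psi_i\le-8^{-m}\beta$. Take $c=8^{-m}/2$. ∎

Call a positive measure $\mu$ *admissible* if one of the following holds:

- $\mu\in L^p_{\rm loc}$ for some $p\in(1,\infty)$. In this case put $X=W^{2,p}$.
- For some $\alpha\in(0,1)$, $\mu(B(x,r))=O(r^{m-1+\alpha})$ as $r\to0$, locally uniformly in $x$. In this case put $X=C^{1,\alpha}$.

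The Riesz measure of a $C^{1,\alpha}_{\rm loc}$ subharmonic function is admissible. To see this, subtract the first-order Taylor polynomial at $x$ and test against a cutoff at scale $r$. Thus $\mu_y$ is admissible for every $y\in Y$.

We also use the following standard regularity fact.

**(R)** *Let $\mu$ be admissible near $\overline B_3$ and let $A>0$. The subharmonic functions $f$ on $B_3$ with $\Delta f\le A\mu$ and $\|f\|_{L^1(B_3)}\le A$ form a bounded subset of $X(B_2)$.*

Indeed, write $f=N*\nu+h$ with $\nu=\mathbf 1_{B_3}\Delta f$. The harmonic part $h$ is controlled by its $L^1$ norm. For the potential in the Sobolev case, use the Calderón–Zygmund inequality [GT, Theorem 9.9]. In the Hölder case, put $d=|x-x'|$. Then $|\nabla N*\nu(x)-\nabla N*\nu(x')|$ is at most
$$C\int_{|\xi-x|\le2d}\big(|x-\xi|^{1-m}+|x'-\xi|^{1-m}\big)\,d\nu+Cd\int_{|\xi-x|>2d}|x-\xi|^{-m}\,d\nu.$$
Summation over dyadic annuli bounds this by $Cd^\alpha$. It bounds $N*\nu$ and its gradient in the same way.

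### Propagation of boundedness

**Proposition 5.** *Let $B$ be a ball, $G'$ a domain, $F\subset B$ relatively closed, and $v\in\mathcal S(B,G')$. Assume that:*

1. *every $v(\cdot,y)$ is harmonic on $B\setminus F$;*
2. *$v$ is bounded on $F\times L$ for every compact $L\subset G'$;*
3. *$v$ is locally bounded above on $B\times W$ for some open neighbourhood $W$ of a point $y_0\in G'$, and $\Delta_xv(\cdot,y_0)$ is admissible.*

*Then $v$ is locally bounded above on $B\times G'$.*

*Proof.* Consider the largest open set $V'\subset G'$ such that $v$ is locally bounded above on $B\times V'$. Let $V$ be its component containing $y_0$. Let $X$ be the space associated with $\Delta_xv(\cdot,y_0)$. With $\theta$ from Proposition 2 and $c$ from Lemma 4, put $\Lambda=2^{c\theta/2}\in(1,2)$. We claim that
$$\overline B(y_1,r)\subset V,\quad\overline B(y_1,2r)\subset G'\quad\Longrightarrow\quad B(y_1,\Lambda r)\subset V.\tag{13}$$

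Fix $x_0\in B$. Translating and dilating each variable, we may assume that $y_1=0$, $r=1$, $x_0=0$ and $\overline B_3\subset B$.

Let $(Y_i)$ be an orthonormal basis of $L^2(S^{n-1},\sigma)$ consisting of real homogeneous harmonic polynomials, of degrees $k_i\to\infty$. The number of basis elements of degree $k$, and their suprema on the sphere, grow at most polynomially in $k$. For $|y|<2$ we have $v(x,y)=\sum_i f_i(x)Y_i(y)$, where
$$f_i(x)=\int v(x,\eta)Y_i(\eta)\,d\sigma(\eta)=2^{-k_i}\int v(x,2\eta)Y_i(\eta)\,d\sigma(\eta).$$

By Lemma 3 and (R), the functions $v(\cdot,\eta)$ with $|\eta|=1$ are bounded in $X(B_2)$. The first formula therefore shows that $(f_i)$ is bounded in $X(B_2)$ and that $\Delta f_i=0$ off $F$. The second formula gives
$$|f_i|\le C2^{-k_i}\ \text{ on }F,\qquad|f_i(x)|\le C(x)2^{-k_i}\ \text{ for every }x\in B.$$

Proposition 2 provides harmonic functions $H_i$ on $B_1$ with
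$$\|f_i-H_i\|_{L^1(B_1)}\le C2^{-\theta k_i}.$$
The series $\sum_i2^{\theta k_i/2}|f_i-H_i|$ is then integrable on $B_1$. Hence $|H_i(x)|\le C'(x)2^{-\theta k_i/2}$ for almost every $x$. Lemma 4 gives $\sup_{B_\delta}|H_i|\le\Lambda^{-k_i}$ for large $i$, so
$$\|f_i\|_{L^1(B_\delta)}\le C\Lambda^{-k_i}.$$

It follows that $\|v(\cdot,y)\|_{L^1(B_\delta)}$ is locally bounded for $|y|<\Lambda$. By the submean inequality in $x$, $v$ is locally bounded above on $B_\delta\times\{|y|<\Lambda\}$. Since $x_0$ was arbitrary and $\Lambda$ does not depend on it, (13) follows.

Suppose that $V$ has a boundary point in $G'$. Take $y_1\in V$ so close to it that $d=\operatorname{dist}(y_1,\partial V)$ satisfies $\overline B(y_1,2d)\subset G'$. Applying (13) with $d/\Lambda<r<d$ contradicts the definition of $d$. So $V=G'$. ∎

### Conclusion of the proof

By Avanissian's theorem, it suffices to show that $u$ is locally bounded above. We may replace $D$ by a ball of diameter less than $1$ whose closure lies in the original open set.

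Let $W_0\Subset G$ be a ball in which $Y$ is dense. The sets
$$\{y\in W_0:u(x,y)\le j\text{ for all }x\in\overline D\},\qquad j\in\mathbb N,$$
are relatively closed and cover $W_0$. By Baire's theorem, $u$ is bounded above on $D\times W$ for some ball $W\subset W_0$. Fix $y_0\in W\cap Y$.

Let $G'$ be any domain with $W\subset G'\Subset G$. Let $\Omega$ be the largest open subset of $D$ such that $u$ is locally bounded above on $\Omega\times G'$. Suppose, for a contradiction, that $F=D\setminus\Omega$ is nonempty.

The sets $\{x\in F:u(x,y)\ge-j\text{ for all }y\in G'\}$ cover $F$. They are closed in $F$, by upper semicontinuity in $x$. By Baire's theorem, there are $j$ and a ball $B\Subset D$ meeting $F$ such that $u\ge-j$ on $(F\cap B)\times G'$. Since $u(\cdot,y_0)$ is bounded above, Harnack's inequality shows that
$$u\text{ is bounded on }(F\cap B)\times L\quad\text{for every compact }L\subset G'.\tag{14}$$

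We now remove the part of the Riesz measure carried by $\Omega$, as in [Ka]. For $(x,y)\in B\times G'$, put
$$P(x,y)=\int_{B\cap\Omega}N(x-\xi)\,d\mu_y(\xi)\le0.$$
The Riesz decomposition on $D$ gives
$$P(x,y_0)\ge N*(\mathbf 1_D\mu_{y_0})(x)\ge u(x,y_0)-C>-\infty\qquad(x\in B).$$
By Lemma 3 on $\Omega\times G'$, each $P(x,\cdot)$ is harmonic on $G'$. For compact $L\subset G'$, the same lemma gives
$$|P(x,y)|\le C_L\big(1+|u(x,y_0)|\big)\qquad(x\in B,\ y\in L).\tag{15}$$

Thus $v=u-P$ belongs to $\mathcal S(B,G')$, and $\Delta_xv(\cdot,y)=\mathbf 1_{F\cap B}\,\mu_y$. We check the hypotheses of Proposition 5 for the set $F\cap B$.

1. The sections of $v$ are harmonic off $F\cap B$, by the formula for their Riesz measures.
2. By (14) and (15), $v$ is bounded on $(F\cap B)\times L$.
3. By Lemma 3 on $D\times W$ and (15), $\|v(\cdot,y)\|_{L^1(B)}$ is locally bounded for $y\in W$. So $v$ is locally bounded above on $B\times W$. The measure $\Delta_xv(\cdot,y_0)\le\mu_{y_0}$ is admissible.

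Hence $v$ is locally bounded above on $B\times G'$, and so is $u=v+P\le v$. This means that $B\subset\Omega$, although $B$ meets $F$.

Therefore $\Omega=D$. The domains $G'$ exhaust $G$, so Theorem B follows. ∎

## References

[Ar] M. G. Arsove, On subharmonicity of doubly subharmonic functions, *Proc. Amer. Math. Soc.* 17 (1966), 622–626.

[Av] V. Avanissian, Fonctions plurisousharmoniques et fonctions doublement sousharmoniques, *Ann. Sci. École Norm. Sup.* 78 (1961), 101–161.

[BB] G. Barles and J. Busca, Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term, *Comm. Partial Differential Equations* 26 (2001), 2323–2337.

[CS] U. Cegrell and A. Sadullaev, Separately subharmonic functions, *Uzbek. Math. J.* 1 (1993), 78–83.

[Ga] D. Gaier, *Lectures on Complex Approximation*, Birkhäuser, 1987.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

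[Im] S. A. Imomkulov, Separately subharmonic functions (Russian), 1990, as cited in [Ri, Ka].

[IS] T. Iwaniec and C. Sbordone, Weak minima of variational integrals, *J. Reine Angew. Math.* 454 (1994), 143–161.

[JL] P. Juutinen and P. Lindqvist, A theorem of Radó's type for the solutions of a quasi-linear equation, *Math. Res. Lett.* 11 (2004), 31–34.

[Ka] M. Kalantar, Removability criteria for separately harmonic and subharmonic functions, arXiv:2611.16360 (2026).

[KMR] Ł. Kosiński, É. Martel and T. Ransford, A uniform boundedness principle in pluripotential theory, arXiv preprint, August 2017.

[Kr] J. Král, Some extension results concerning harmonic functions, *J. London Math. Soc.* (2) 28 (1983), 62–70.

[KT] S. Kołodziej and J. Thorbiörnson, Separately harmonic and subharmonic functions, *Potential Anal.* 5 (1996), 463–466.

[Le] P. Lelong, Fonctions plurisousharmoniques et fonctions analytiques de variables réelles, *Ann. Inst. Fourier* 11 (1961), 515–562.

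[Ri] J. Riihentaus, On separately subharmonic and harmonic functions, arXiv:1302.3193 (2013).

[Wi] J. Wiegerinck, Separately subharmonic functions need not be subharmonic, *Proc. Amer. Math. Soc.* 104 (1988), 770–771.

[WZ] J. Wiegerinck and R. Zeinstra, Separately subharmonic functions: when are they subharmonic?, *Proc. Sympos. Pure Math.* 52, Part 1 (1991), 245–249.

[X] *Separately subharmonic and harmonic functions are subharmonic*, arXiv:0905.0712 (2009).
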